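# Topological realization of fiberwise quasi-Polish groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study standard Borel groupoids with a uniformly Borel, right-invariant family of quasi-Polish topologies on the fibers of the source map. Chen proved that such a groupoid is Borel equivalent to a Polish group action if it is overt, and has a global quasi-Polish topology if it also has uniformly continuous differences. We prove a realization theorem with neither hypothesis: every such groupoid, together with its fiberwise topology, is the gauge groupoid of a continuous equivariant map between two actions of a Polish group. We deduce versions of both of Chen's theorems without overtness.

Uniformity, on the other hand, cannot be removed from the second theorem. We construct a countable Borel equivalence relation with locally compact Polish classes that has no global topology, and another that has a quasi-Polish one but no Polish one. This answers two questions of Chen.

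## 1 Introduction

This paper concerns local and global topologies on Borel equivalence relations and groupoids. A Borel action of a Polish group puts a quotient topology on each orbit, and the Becker–Kechris theorem [BK96] relates these to the global Polish topologies making the action continuous. Polish groupoids, studied by Ramsay [Ram90], Lupini [Lup17] and Chen [Ch19], are a more flexible kind of global structure. Recently Chen [Ch25] axiomatized the local structure on its own, and gave sufficient conditions for it to come from a global one. We show that it always comes from a Polish group action in a suitable sense, and determine exactly when it comes from a quasi-Polish groupoid.

### 1.1 Fiberwise quasi-Polish groupoids

Let $(X,G)$ be a standard Borel groupoid, with source and target maps $\sigma,\tau:G\to X$. Write $G_x=\sigma^{-1}(x)$, and $A_x=A\cap G_x$ for $A\subseteq G$. We work with de Brecht's quasi-Polish spaces [dB13], among which the Polish spaces are the regular ones.

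**Definition 1.1** ([Ch25]). We call $G$ a **Borel fiberwise (quasi-)Polish groupoid** if each $G_x$ is equipped with a (quasi-)Polish topology, such that

1. right translation by each $g:x\to y$ is a homeomorphism $G_y\to G_x$;
2. some countable family $\mathcal U$ of Borel subsets of $G$ restricts to a basis of every $G_x$.

It is **Borel-overt** if moreover $\sigma(U)$ is Borel for each $U\in\mathcal U$. When $G$ is an equivalence relation, the data amount to a topology on each class, and we say **classwise** instead of fiberwise.

A **realization** of $G$ is a pair of quasi-Polish topologies on $X$ and $G$, consisting of Borel sets, that make the groupoid operations continuous and restrict to the given topology on each $G_x$. It is **open** if $\sigma$ is an open map.

A necessary condition for a realization is **fiberwise continuity of differences**: the partial map $(g,h)\mapsto g^{-1}h$ must be continuous on each $G_x^2$. This is automatic for equivalence relations. Let $\mathcal{BO}_\sigma(G)$ denote the Borel fiberwise open sets. We say that $G$ has **uniformly fiberwise continuous differences** if for every $U\in\mathcal{BO}_\sigma(G)$,
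$$\{(g,h): gh\in U\}=\bigcup_{n\in\mathbb N}\bigl(V_n^{-1}\times_X V_n'\bigr)\quad\text{for some }V_n,V_n'\in\mathcal{BO}_\sigma(G).\tag{U}$$
Here $\times_X$ denotes the set of composable pairs. The main results of [Ch25] are as follows.

**(A)** Every Borel-overt fiberwise quasi-Polish groupoid is Borel equivalent to the action groupoid of a Polish group action.

**(B)** Every Borel-overt fiberwise quasi-Polish groupoid satisfying (U) has an open realization.

The equivalence in (A) need not preserve the fiberwise topology. Chen asked [Ch25, §1.6] whether (U) follows from fiberwise continuity of differences, and whether a classwise Polish equivalence relation can have a realization without having a Polish one. The hope expressed there was to upgrade (A), for equivalence relations, to a classwise topological embedding into a free action.

### 1.2 Realization as gauge groupoids

**Definition 1.2.** Let $H$ be a Polish group, and $p:M\to Z$ a continuous equivariant map from a quasi-Polish $H$-space to a Polish $H$-space. Suppose the action on $M$ is free and has a Borel transversal. The **gauge groupoid** of $p$ has objects $M/H$ and morphisms $(M\times_ZM)/H$, with
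$$[m',m]:[m]\to[m'],\qquad [m'',m']\,[m',m]=[m'',m].$$
Its source fiber at $[m]$ is topologized as a copy of $p^{-1}(p(m))$, via $m'\mapsto[m',m]$.

The transversal makes both quotients standard Borel, and a countable basis of $M$ then yields a family $\mathcal U$. So this is a Borel fiberwise quasi-Polish groupoid. Our main theorem says that there are no others.

**Theorem 1.3.** *Every Borel fiberwise quasi-Polish groupoid $G$ is Borel isomorphic, by a fiberwise homeomorphism, to the gauge groupoid of some $p:M\to Z$. We may take $M$ Polish iff $G$ is fiberwise Polish, and $p$ open and surjective iff $G$ is Borel-overt. These choices can be made simultaneously.*

Forgetting the topology gives (A) without overtness.

**Corollary 1.4.** *A standard Borel groupoid admits a Borel fiberwise quasi-Polish topology iff it has a Borel full and faithful functor to the action groupoid of a Polish group action. Every Borel classwise quasi-Polish equivalence relation is Borel reducible to the orbit equivalence relation of a free Borel action of a Polish group.*

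Without overtness one cannot ask for bireducibility; see [Ch25, §1.1].

### 1.3 Global topologies

Call a free continuous action **principal** if the map $(m,hm)\mapsto h$ is continuous on the orbit equivalence relation. The next result removes overtness from (B).

**Theorem 1.5.** *For a Borel fiberwise quasi-Polish groupoid $G$, the following are equivalent:*

1. *$G$ has a realization;*
2. *$G$ has uniformly fiberwise continuous differences;*
3. *in Theorem 1.3, the action on $M$ may be taken principal.*

*When these hold, $G$ has an open realization iff it is Borel-overt.*

The remaining hypothesis cannot be weakened to its pointwise version. We answer both of Chen's questions, and rule out the hoped-for embedding.

**Theorem 1.6.** *There are Borel-overt classwise Polish equivalence relations $E$ and $E'$, with countable locally compact classes, such that*

1. *$E$ has no realization, and hence fails* (U);
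2. *$E'$ has an open realization, but no Polish realization.*

*Neither has a Borel homomorphism to a free Polish group action that embeds each class topologically into an orbit with its quotient topology.*

Example 5.3 settles some further questions from [Ch25, §3.3], on hom-sets. We do not characterize the groupoids that do embed fiberwise topologically into an action groupoid.

### 1.4 Methods and other connections

Without overtness, fiberwise category quantifiers do not preserve Borel sets, so the Vaught transforms used throughout [Ch25] are unavailable. In Section 3 we carry out the category arguments with non-Borel sets, and recover Borel witnesses by the Gandy–Harrington method [HKL90]. The category arguments are in the style of Solecki–Srivastava [SS97], and our "large sets" are modeled on the Steinhaus property of Rosendal–Solecki [RS07].

We then make $G$ act on a Borel field of metric spaces. Such fields were used for open Polish groupoids in [Ch19]; here we have to adjoin new points, since the fibers of $G$ need not admit Borel dense sequences. Applying (A) to the groupoid of all separable metric spaces gives a cocycle into a Polish group.

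In Section 4 we take $M$ to be the skew product of this cocycle, and $Z$ to contain its Mackey range [Mac66]. For this use of smooth skew products in the countable setting, see [BY23]. Section 5 contains the counterexamples, which are based on the Baire category obstructions to Borel colorings in [KST99] and [Lec09].

## 2 Preliminaries

### 2.1 Bundles and Polish group actions

We use the following facts freely; see [dB13] and [Ch25, §2.1]. Quasi-Polish spaces are $T_0$, second-countable, Baire and standard Borel, and are closed under countable products. A subspace of one is quasi-Polish iff it is $\mathbf\Pi^0_2$, which in a Polish space means $G_\delta$. The quotient of a quasi-Polish space by an equivalence relation with $\mathbf\Pi^0_2$ classes is quasi-Polish, provided the quotient map is open.

A **Borel bundle of quasi-Polish spaces** is a Borel map $p:M\to Z$ between standard Borel spaces, with a quasi-Polish topology on each fiber, such that countably many Borel sets $O_i$ restrict to a basis of every fiber. For a Polish group $H$ acting in a Borel way, an open $W\subseteq H$ and a Borel set $B$, the Vaught transform is
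$$W*B=\{z:\ h^{-1}z\in B\text{ for nonmeagerly many }h\in W\}\subseteq WB.$$
It is Borel and orbitwise open, that is, open in the quotient topology of each orbit. We need four known results.

**(F1)** (Kunugi–Novikov; [Ch25, §2.4].) In a Borel bundle, every Borel fiberwise open set has the form $\bigcup_i(p^{-1}(B_i)\cap O_i)$ with $B_i$ Borel.

**(F2)** ([Ch25, §2.5].) If the fibers are Polish, every Borel fiberwise open set $O$ is a countable union of Borel fiberwise open sets, each contained in a Borel fiberwise closed subset of $O$.

**(F3)** (Becker–Kechris; see [Ch22, §1].) In a standard Borel $H$-space, any countably many Borel orbitwise open sets are open in some compatible Polish topology making the action continuous.

**(F4)** ([Ch22, §1.3], applied to $H\ltimes Z$.) Let $Z$ be a Polish $H$-space, and $p:M\to Z$ a Borel bundle of quasi-Polish spaces. Suppose $H$ acts on $M$ in a Borel way, equivariantly and by homeomorphisms between fibers. Then $M$ has a compatible quasi-Polish topology that makes $p$ and the action continuous and restricts to the given topology on each fiber.

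Suppose $p:M\to Z$ is as in the conclusion of (F4). To **refine the base** is to pass to a finer Polish $H$-space topology on $Z$, and adjoin the preimages of the new open sets to the topology of $M$. The new $M$ is a closed subspace of the product of the old $M$ and the new $Z$. So this operation preserves the conclusion of (F4). It also preserves Polishness of $M$ and openness of $p$.

**Lemma 2.1.** *Each of the following can be arranged by refining the base:*

(a) *countably many given sets $W*O$, with $W\subseteq H$ open and $O\subseteq M$ Borel fiberwise open, are open;*

(b) *$p$ is open, provided that $p(O)$ is Borel for each open $O$;*

(c) *$M$ is Polish, provided that each fiber is Polish.*

*Proof.* (a) By (F1), we may assume $O=p^{-1}(B)\cap O_0$ with $O_0$ open. By continuity of the action, $W*O$ is the union of the sets $p^{-1}(W'*B)\cap O'$, over basic open $W'\subseteq W$ and $O'\subseteq M$ with $W'^{-1}O'\subseteq O_0$. Make the sets $W'*B$ open by (F3).

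(b) For basic open $O$, the set $p(O)$ is orbitwise open, so we can make it open. Then use $p(O\cap p^{-1}(B))=p(O)\cap B$.

(c) By (F1) and (F2), write each basic open $O_*$ as $\bigcup_n(p^{-1}(B_n)\cap O_n)$, where $O_n$ is open and
$$p^{-1}(B_n)\cap O_n\subseteq F_n\subseteq O_*$$
for a Borel fiberwise closed $F_n$. Using (a), make all sets $W'*B_n$ and $W'*(p^{-1}(B_n)\setminus F_n)$ open, for basic $W'$.

We show that $M$ is now regular. Since $Z$ is regular, it suffices to find, for each old open set $O$ and $m\in O$, new open sets $O'\ni m$ and $Y\ni p(m)$ with $\overline{O'}\cap p^{-1}(Y)\subseteq O$.

Choose an open $W\ni1$ and an old basic $O_*\ni m$ with $WO_*\subseteq O$. Apply the Baire category theorem to the nonempty open set $\{h\in W:h^{-1}m\in O_*\}$. This gives $n$, a basic $W'\subseteq W$ and an open $O'\ni m$ such that $W'^{-1}O'\subseteq O_n$ and $p(m)\in Y:=W'*B_n$. The set $O'$, hence also its closure, is disjoint from the open set $W'*(p^{-1}(B_n)\setminus F_n)$. So every $m'\in\overline{O'}\cap p^{-1}(Y)$ has $h^{-1}m'\in F_n$ for some $h\in W'$. Thus $m'\in WO_*\subseteq O$. ∎

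### 2.2 Baire category in groupoids

From here through Section 4, fix a Borel fiberwise quasi-Polish groupoid $(X,G)$. We may assume that $\mathcal U$ contains $G$ and is closed under finite intersections. Products of sets consist of all defined products of their elements. Write $\iota(x)=1_x$ and $A|B=A\cap\sigma^{-1}(B)\cap\tau^{-1}(B)$.

For $U\in\mathcal{BO}_\sigma(G)$, right invariance and (F1), applied to the second projection of $G\times_XG$, give
$$\{(g,k):gk\in U\}=\bigcup_n(V_n\times_XK_n),\qquad V_n\in\mathcal U,\quad K_n\text{ Borel}.\tag{K}$$

Let $\mathcal A$ denote the sigma-algebra generated by the analytic sets, in any standard Borel space.

**Lemma 2.2.** *Let $t:T\to X$ be Borel, let $A\subseteq\{(s,g):t(s)=\sigma(g)\}$ be Borel, and let $U\in\mathcal U$. The set of $s\in T$ for which $\{g\in U:(s,g)\in A\}$ is nonmeager in $G_{t(s)}$ belongs to $\mathcal A$.*

*Proof.* Consider the Borel sets $A$ for which this holds for all $U$. They include the sets $\{(s,g):s\in B,\ g\in V\}$ with $B$ Borel and $V\in\mathcal U$, since the set in question is then $B\cap t^{-1}(\sigma(U\cap V))$. Countably many such sets separate points, so they generate the Borel sets. Closure under countable unions is clear. For complements, note that the complement of a Borel set is nonmeager in $U_x$ iff the set is meager in some nonempty $(U\cap V)_x$ with $V\in\mathcal U$. ∎

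**Lemma 2.3.** *For each $U\in\mathcal U$ there are countably many pairs $(V,A)$, with $V\in\mathcal U$, $A$ Borel and $VA^{-1}A\subseteq U$, such that every $g\in U$ belongs to $V$ for some pair with $A_{\sigma(g)}$ nonmeager.*

*Proof.* Apply (K) to $U$, obtaining $V_n,K_n$, and then to each $V_n$, obtaining $V_{nm},K_{nm}$. The pairs $(V_{nm},K_n\cap K_{nm}^{-1})$ satisfy the inclusion. Let $g\in U$ and $k\in G_{\sigma(g)}$. Since $(gk^{-1})k\in U$, there is $n$ with $gk^{-1}\in V_n$ and $k\in K_n$. Then there is $m$ with $g\in V_{nm}$ and $k^{-1}\in K_{nm}$. So the sets $A$ from the pairs with $g\in V$ cover $G_{\sigma(g)}$, and one of them is nonmeager there. ∎

### 2.3 Effective descriptive set theory

The following facts hold relative to any real parameter; see [HKL90], [Gao09, Ch. 1] and [Kec95, §35].

**(E1)** The Gandy–Harrington topology, generated by the $\Sigma^1_1$ sets, is a Baire topology. It refines the usual topology, so all sets in $\mathcal A$ have the Baire property in it. A $\Delta^1_1$ map restricted to a $\Sigma^1_1$ set is continuous and open for these topologies, so it pulls meager sets back to meager sets.

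**(E2)** (Reflection.) A $\Sigma^1_1$ set with a property that is $\Pi^1_1$ on $\Sigma^1_1$ has a $\Delta^1_1$ superset with that property. The boldface version also holds.

**(E3)** The $\Delta^1_1$ sets can be coded by a $\Pi^1_1$ set of integers, with membership and nonmembership uniformly $\Pi^1_1$.

## 3 Large sets and cocycles

### 3.1 Large sets

**Definition 3.1.** A set $N\subseteq G$ is **large** if $G$ has a countable cover by Borel sets $P$ with $PP^{-1}\subseteq N$. Taking inverses, it is equivalent to ask for a countable Borel cover by sets $Q$ with $Q^{-1}Q\subseteq N$.

Large sets contain all identities, and are closed under inversion and finite intersection. In a Polish group they are the identity neighborhoods, by Pettis's theorem.

The next lemma is our substitute for overtness. Let $t:T\to X$ be a Borel map from a standard Borel space. A **configuration** is a tuple $(s_0,s_1,s_2,a,b)\in T^3\times G^2$ such that the sources and targets of $a,b$ lie in $\{t(s_0),t(s_1),t(s_2)\}$. A pair $(S,N)$ **avoids** a set $\Omega$ of configurations if $\Omega\cap(S^3\times N^2)=\emptyset$.

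**Lemma 3.2.** *For $n\in\mathbb N$, let $T_n\subseteq T$ be in $\mathcal A$, let $A_n\subseteq G$ be Borel, and let $\Omega_n$ be an analytic set of configurations. Suppose that*

- *the sets $T_n$ cover $T$;*
- *$(A_n)_{t(s)}$ is nonmeager for every $s\in T_n$;*
- *$(T_n,A_n^{-1}A_n)$ avoids $\Omega_n$.*

*Then $T$ is covered by countably many Borel sets $S$, for each of which there are $n$ and a Borel large set $N$ such that $(S,N)$ avoids $\Omega_n$.*

*Proof.* Relativize so that the groupoid, $T$, $t$ and the $A_n$ are $\Delta^1_1$, and the $\Omega_n$ are uniformly $\Sigma^1_1$. "Generic" will refer to Gandy–Harrington topologies.

For a $\Delta^1_1$ set $N\subseteq G$, let $\Lambda(N)$ be the union of all $\Delta^1_1$ sets $R$ with $RR^{-1}\subseteq N$. Call a pair $(S,N)$ of $\Delta^1_1$ sets *good* if it avoids some $\Omega_n$ and $\tau^{-1}(t(S))\subseteq\Lambda(N)$.

It suffices to cover $T$ by the first coordinates of good pairs. Indeed, if $(S,N)$ is good, separation gives a Borel $B\supseteq t(S)$ with $\tau^{-1}(B)\subseteq\Lambda(N)$. Then $N'=N\cup(G\setminus G|B)$ is large, as witnessed by the sets $R$ together with $\tau^{-1}(X\setminus B)$. And $(S,N')$ still avoids $\Omega_n$.

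By (E3), the set of uncovered points is $\Sigma^1_1$. Suppose it is nonempty. By (E1), it has a nonempty $\Sigma^1_1$ subset $S$ in which some $T_n$ is comeager. Write $A=A_n$.

The pair $(S,A^{-1}A)$ avoids $\Omega_n$. Otherwise the offending configurations form a nonempty $\Sigma^1_1$ set, and by (E1) a generic one has $s_0,s_1,s_2\in T_n$, contrary to hypothesis. By (E2), choose a $\Delta^1_1$ set $N\supseteq A^{-1}A$ such that $(S,N)$ avoids $\Omega_n$.

We claim that $\tau^{-1}(t(S))\subseteq\Lambda(N)$. For $V\in\mathcal U$, let $R_V$ be the set of $r\in G$ such that $V_{\sigma(r)}\ne\emptyset$ and $vr^{-1}\in A$ for comeagerly many $v\in V_{\sigma(r)}$. It belongs to $\mathcal A$ by Lemma 2.2. If $r,r'\in R_V$ have the same source, then for a suitable $v$,
$$r'r^{-1}=(vr'^{-1})^{-1}(vr^{-1})\in A^{-1}A\subseteq N.$$
Also, if $A_{\tau(r)}$ is nonmeager then so is $A_{\tau(r)}r$, and hence $r$ lies in some $R_V$.

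If the claim fails, the $\Sigma^1_1$ set
$$D=\{(s,r):s\in S,\ \tau(r)=t(s),\ r\notin\Lambda(N)\}$$
is nonempty. A generic point of $D$ has $s\in T_n$, and hence $r\in\bigcup_VR_V$. So there are $V$ and a nonempty $\Sigma^1_1$ set $D'\subseteq D$ whose generic points have $r\in R_V$. Let $R$ be the projection of $D'$ to $G$.

We have $RR^{-1}\subseteq N$. Otherwise, consider the nonempty $\Sigma^1_1$ set of $((s,r),(s',r'))\in D'^2$ with $\sigma(r)=\sigma(r')$ and $r'r^{-1}\notin N$. A generic point of it has $r,r'\in R_V$, which is impossible. Now (E2) gives $R\subseteq\Lambda(N)$, contradicting the definition of $D$. This proves the claim.

Finally, (E2) gives a $\Delta^1_1$ set $S'\supseteq S$ such that $(S',N)$ is good. This contradicts the choice of $S$. ∎

### 3.2 Pettis-type lemmas

**Lemma 3.3.** *Let $N$ be a Borel large set.*

(a) *$G$ is covered by countably many Borel sets $P$, each having a Borel large set $N_P$ with $P^{-1}N_PP\subseteq N$.*

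(b) *There is a symmetric Borel large set $N'$ with $N'N'\subseteq N$.*

*Proof.* Fix a countable Borel cover $\mathcal Q$ of $G$ with $Q^{-1}Q\subseteq N$ for $Q\in\mathcal Q$. We apply Lemma 3.2 with $T=G$ and $t=\tau$. Let $\Omega$ consist of the configurations $(k_0,k_1,k_2,a,b)$ with
$$a:\tau(k_1)\to\tau(k_0),\qquad b:\tau(k_2)\to\tau(k_1),\qquad k_0^{-1}abk_2\notin N.$$

For $Q\in\mathcal Q$, $U\in\mathcal U$ and a pair $(V,A)$ given for $U$ by Lemma 2.3, let $T_{Q,U,V,A}$ be the set of $k:x\to y$ such that $V_y\neq\emptyset$, $A_y$ is nonmeager, and $gk\in Q$ for comeagerly many $g\in U_y$. These sets are in $\mathcal A$. They cover $G$: for each $k$, some $Qk^{-1}$ is comeager in some nonempty $U_y$, and we then apply Lemma 2.3 to a point of $U_y$.

Let $k_0,k_1,k_2\in T_{Q,U,V,A}$, and let $a,b\in A^{-1}A$ have the endpoints displayed above. For $v\in V_{\tau(k_1)}$ we have $va^{-1},vb\in U$. So for comeagerly many such $v$, both $va^{-1}k_0$ and $vbk_2$ lie in $Q$. Hence $k_0^{-1}abk_2\in Q^{-1}Q\subseteq N$, and $(T_{Q,U,V,A},A^{-1}A)$ avoids $\Omega$.

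We obtain a Borel cover $(P_n)$ of $G$ and Borel large sets $N_n$ such that each $(P_n,N_n)$ avoids $\Omega$. Taking $k_1=k_2$ and $b$ an identity gives (a).

For (b), partition $X$ into Borel sets $B_n\subseteq\iota^{-1}(P_n)$, and put $N''=\bigcup_nN_n|B_n$. This set is large: intersect the cover witnessing largeness of $N_n$ with $\tau^{-1}(B_n)$. Taking the $k_i$ to be identities gives $N''N''\subseteq N$. Put $N'=N''\cap N''^{-1}$. ∎

**Lemma 3.4.** *For $U\in\mathcal U$, the set $\iota^{-1}(U)$ is covered by countably many Borel sets $B$, each having some $V\in\mathcal U$ and a Borel large set $N$ with $\iota(B)\subseteq V$ and $V\cdot(N|B)\subseteq U$.*

*Proof.* Apply Lemma 3.2 to the inclusion of $T=\iota^{-1}(U)$ into $X$, indexing by the pairs $(V,A)$ of Lemma 2.3. Let $T_{V,A}$ consist of the $x\in T$ such that $1_x\in V$ and $A_x$ is nonmeager. Let $\Omega_{V,A}$ consist of the configurations with $1_{s_0}\notin V$ or $Va\not\subseteq U$. The hypotheses are exactly what Lemma 2.3 provides. ∎

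### 3.3 Norms

A **norm** on a groupoid is a function $\rho$ from its morphisms to $[0,1]$ that vanishes on identities and satisfies $\rho(a^{-1})=\rho(a)$ and $\rho(ab)\le\rho(a)+\rho(b)$. Call a norm on $G$ **separable** if $\{\rho\le\varepsilon\}$ contains a Borel large set for every $\varepsilon>0$. The norm itself need not be Borel.

**Lemma 3.5.** *Given Borel large sets $L_0,L_1,\dots$, there are a separable norm $\rho$ and a Borel function $\ell:G\to[0,1]$ such that $\ell\le\rho$ and $\{\ell<2^{-m}\}\subseteq L_m$ for all $m$.*

*Proof.* This is the Birkhoff–Kakutani construction. Put $N_0=G$. By Lemma 3.3(b), choose symmetric Borel large sets $N_{m+1}\subseteq L_m$ with $N_{m+1}^3\subseteq N_m$. Let $\ell(a)=\inf\{2^{-m}:a\in N_m\}$. Then $\ell(abc)\le2\max(\ell(a),\ell(b),\ell(c))$.

It follows by induction that $\ell(a_1\cdots a_n)\le2\sum_i\ell(a_i)$: split the product at a factor such that the terms on each side contribute at most half of the sum. Put
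$$\rho(a)=\min\Bigl(1,\ 2\inf\Bigl\{\sum_i\ell(a_i):a=a_1\cdots a_n\Bigr\}\Bigr).$$
This is a norm with $\ell\le\rho\le2\ell$. ∎

Let $I$ be the tree of finite sequences from $\mathbb N^2$, with root $*$. We regard $G\times I^2$ as a groupoid on $X\times I$, in which $(g,i,j)$ goes from $(\sigma(g),i)$ to $(\tau(g),j)$.

**Proposition 3.6.** *For $\rho,\ell$ as in Lemma 3.5, there is a Borel norm $\lambda$ on $G\times I^2$ such that for all $g\in G$ and $i\in I$,*
$$\inf_j\lambda(g,i,j)=0\qquad\text{and}\qquad\lambda(g,*,*)\ge\ell(g).$$

*Proof.* We attach a separable norm $\rho_i$ to each $i\in I$, starting with $\rho_*=\rho$. Suppose $\rho_i$ is given, and let $m\in\mathbb N$. By Lemma 3.3(a), we can cover $G$ by Borel sets $P_j$, indexed by the children $j=i^\frown(m,n)$ for $n\in\mathbb N$, and find Borel large sets $N_j$ such that $\rho_i\le\varepsilon_j:=2^{-m}$ on $P_j^{-1}N_jP_j$. By Lemma 3.5, choose $\rho_j$ with $\{\rho_j<1\}\subseteq N_j$. Then, whenever the product is defined,
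$$\rho_i(k'^{-1}ak)\le\varepsilon_j+\rho_j(a)\qquad(k,k'\in P_j).\tag{3.1}$$

Consider sets $S$ of morphisms of $G\times I^2$ with nonnegative rational weights. Let $\langle S\rangle$ be the closure of $S$ under inversion, which keeps weights, and composition, which adds them. Call $S$ *safe* if whenever $(g,*,*)$ occurs in $\langle S\rangle$ with weight $q$, we have $\ell(g)\le q$. Let $S_0$ consist of

- all identities, with weight $0$;
- all morphisms, with weight $1$;
- all $(k,i,j)$ with $j$ a child of $i$ and $k\in P_j$, with weight $\varepsilon_j$.

We claim that $S_0$ is safe. Since $\ell\le1$, it suffices to consider words in morphisms of the third kind and their inverses. Such a word traces a walk in the tree $I$. We show by induction on length that if the walk starts and ends at $i$, and visits only $i$ and its descendants, then its product $g\in G$ has $\rho_i(g)$ at most the total weight.

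By subadditivity, we may assume that the walk returns to $i$ only at its end. Then $g=k'^{-1}ak$, where $k,k'\in P_j$ for a child $j$, and $a$ is the product along a shorter such walk at $j$. The inductive hypothesis and (3.1) finish the step. Taking $i=*$ proves the claim.

Safety is $\mathbf\Pi^1_1$ on $\mathbf\Sigma^1_1$. If $S$ is analytic and safe, so is $\langle S\rangle$. By (E2), there are therefore safe Borel sets $S_{n+1}\supseteq\langle S_n\rangle$. Their union is Borel, safe, and closed under both operations. Let $\lambda$ assign to each morphism the infimum of its weights in this union. It is a Borel norm, and safety gives the second assertion. The first holds because, for each $i$ and $m$, the sets $P_{i^\frown(m,n)}$ cover $G$. ∎

### 3.4 A cocycle into a Polish group

Let $\mathsf{Met}$ be the following groupoid. Its objects are the pseudometrics $d\le1$ on $I$. Its morphisms $u:d\to d'$ are the surjective isometries between the metric completions $\widehat d$ and $\widehat{d'}$. Coding $u$ by $(d'(u(i),j))_{i,j}$ makes this a standard Borel groupoid.

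The map $u\mapsto(u^{-1}(j))_{j\in I}$ identifies the source fiber at $d$ with the set of dense sequences in $\widehat d$. This is a dense $G_\delta$ in $\widehat d^{\,I}$, and the resulting Polish topologies are right-invariant. A fiberwise basis is given by finite conjunctions of conditions $d(u^{-1}(j),i)<q$ with $q$ rational. Such a conjunction is satisfiable over $d$ iff it is satisfiable with points of $I$ in place of the $u^{-1}(j)$, which is a Borel condition on $d$. Hence $\mathsf{Met}$ is Borel-overt fiberwise Polish.

A **cocycle** is a functor to a group.

**Lemma 3.7.** *There are a Polish group $H$ and a Borel cocycle $\beta:\mathsf{Met}\to H$ with the following property. For every $\varepsilon>0$, the objects are covered by countably many Borel sets $C$, each having an identity neighborhood $W\subseteq H$ such that*
$$u:d\to d',\quad d,d'\in C,\quad\beta(u)\in W\quad\Longrightarrow\quad d'(u(*),*)<\varepsilon.$$

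*Proof.* By (A) and [Ch25, §3.8], there are a Borel equivalence $F:\mathsf{Met}\to H\ltimes Y$ and Borel maps $y\mapsto d_y$ and $y\mapsto h_y$ with $h_yF(d_y)=y$. Let $\beta$ be the $H$-coordinate of $F$.

For an object $d$ and $h\in H$, put $y=hF(d)$. Let $k(d,h):d\to d_y$ be the unique morphism that $\beta$ sends to $h_y^{-1}h$. The map $k$ is Borel, and
$$k(d',h)\,u=k(d,h\beta(u))\qquad\text{for }u:d\to d'.$$
Let $Q_j$ be the set of morphisms $v$ such that $v(*)$ is at distance less than $\varepsilon/2$ from $j$. These sets cover $\mathsf{Met}$. For $j\in I$ and a nonempty basic open $W'\subseteq H$, let $C$ be the set of $d$ such that $k(d,h)\in Q_j$ for comeagerly many $h\in W'$. These Borel sets cover the objects.

Put $W=W'^{-1}W'$. If $u$ is as in the statement, there is $h$ such that both $v=k(d',h)$ and $vu$ lie in $Q_j$. Since $v$ is an isometry, $d'(u(*),*)<\varepsilon$. ∎

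**Theorem 3.8.** *There are a Polish group $H$ and a Borel cocycle $\alpha:G\to H$ with the following property. For every $U\in\mathcal U$, the set $\iota^{-1}(U)$ is covered by countably many Borel sets $B$, each having some $V\in\mathcal U$ and an identity neighborhood $W\subseteq H$ with*
$$\iota(B)\subseteq V,\qquad V\cdot\bigl(\alpha^{-1}(W)|B\bigr)\subseteq U.\tag{3.2}$$

*Proof.* List as $L_0,L_1,\dots$ the large sets produced by Lemma 3.4 for all $U\in\mathcal U$. Take $\ell$ and $\lambda$ from Lemma 3.5 and Proposition 3.6. Each $x\in X$ gives a pseudometric $d_x(i,j)=\lambda(1_x,i,j)$.

Let $g:x\to y$ and $i\in I$. A sequence $j_n$ with $\lambda(g,i,j_n)\to0$ is $d_y$-Cauchy, and its limit $g_*(i)\in\widehat{d_y}$ satisfies
$$d_y(g_*(i),j)=\lambda(g,i,j)\qquad\text{for all }j.$$
By the triangle inequality for $\lambda$, the map $g_*$ extends to an isometric embedding $\widehat{d_x}\to\widehat{d_y}$, and $(hg)_*=h_*g_*$. Also $(1_x)_*=\mathrm{id}$, so each $g_*$ is surjective. Thus $g\mapsto g_*$ is a Borel functor $G\to\mathsf{Met}$.

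Put $\alpha(g)=\beta(g_*)$. We have $d_y(g_*(*),*)\ge\ell(g)$. So Lemma 3.7, with $\varepsilon=2^{-m}$, covers $X$ by countably many Borel sets $C$, each having an identity neighborhood $W$ with $\alpha^{-1}(W)|C\subseteq L_m$. Intersect these with the corresponding sets from Lemma 3.4. ∎

## 4 Topological realization

### 4.1 The skew product

Fix $H$ and $\alpha$ from Theorem 3.8, and put $M=H\times X$. The group $H$ acts on $M$ by left multiplication in the first coordinate. This commutes with the action of $G$ given by
$$g\cdot(h,x)=(h\alpha(g)^{-1},y)\qquad(g:x\to y).$$
For $m=(h,x)$, define $\theta_m:G_x\to M$ by $\theta_m(g)=g\cdot m$. Note that $\theta_{g\cdot m}(g')=\theta_m(g'g)$.

In this subsection only, $M$ has the product topology for a compatible Polish topology on $X$ in which all the sets $B$ of Theorem 3.8 are open.

**Lemma 4.1.** *Each $\theta_m$ is injective, has continuous inverse on its image, and restricts to a topological embedding of some dense $G_\delta$ subset of $G_x$.*

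*Proof.* We show that every neighborhood of $g\in G_x$ contains the $\theta_m$-preimage of a neighborhood of $\theta_m(g)$. Since $G_x$ is $T_0$, this gives the first two claims. By translation, we may assume $g=1_x$.

Given $1_x\in U\in\mathcal U$, take $B\ni x$, $V$ and $W$ as in (3.2). If $\theta_m(a)\in hW^{-1}\times B$, then $a\in\alpha^{-1}(W)|B$, so $a=1_{\tau(a)}a\in U$.

Finally, $\theta_m$ is Borel, hence continuous on a dense $G_\delta$. ∎

**Proposition 4.2.** *There are a standard Borel $H$-space $Z$ and an equivariant Borel map $p:M\to Z$ whose nonempty fibers are the $G$-orbits.*

*Proof.* The $G$-orbit equivalence relation $\sim$ is Borel, since by Lemma 4.1 it is an injective Borel image of $G\times_XM$. We first show that it is smooth.

Let $c(m)$ be the set of basic open $O\subseteq M$ such that $\theta_m^{-1}(O)$ is nonmeager. The map $c$ is $G$-invariant, and is $\mathcal A$-measurable by Lemma 2.2. Let $D_m$ be the image under $\theta_m$ of the dense $G_\delta$ from Lemma 4.1. It is a nonempty quasi-Polish subspace of $M$, hence a $G_\delta$. It meets a basic open set $O$ iff $O\in c(m)$. So if $c(m)=c(m')$, then $D_m$ and $D_{m'}$ are $G_\delta$ sets with the same closure. They must intersect, whence $m\sim m'$.

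Thus $c$ is a complete invariant. A continuous embedding of $E_0$ into $\sim$ would therefore give a Baire-measurable reduction of $E_0$ to equality, which is impossible. By the Harrington–Kechris–Louveau dichotomy [HKL90], $\sim$ is smooth. Choose $G$-invariant Borel sets $A_n\subseteq M$ separating its classes.

We now use the universal space of [BK96, 2.6.1]. Let $Z=\mathcal F(H)^{\mathbb N}$, where $\mathcal F(H)$ is the Effros Borel space with the left translation action. Define the closed set $p_n(m)\subseteq H$ by
$$p_n(m)\cap W\ne\emptyset\iff m\in W*A_n\qquad(W\subseteq H\text{ open}).$$
It differs from $\{h:h^{-1}m\in A_n\}$ by a meager set. The map $p=(p_n)_n$ is Borel, $H$-equivariant and $G$-invariant. If $p(m)=p(m')$, then for generic $h$ the points $h^{-1}m$ and $h^{-1}m'$ lie in the same sets $A_n$. Hence $h^{-1}m\sim h^{-1}m'$, and so $m\sim m'$. ∎

*Proof of Corollary 1.4.* Put $F(x)=p(1,x)$. Then $hF(x)=F(y)$ iff $(h,x)\sim(1,y)$. This holds iff $h=\alpha(g)$ for some $g:x\to y$, and such a $g$ is unique by Lemma 4.1. So $F$ and $\alpha$ define a Borel full and faithful functor $G\to H\ltimes Z$.

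Conversely, given such a functor on any standard Borel groupoid, make $Z$ a Polish $H$-space by (F3), and choose a Polish topology on $X$ making $F$ continuous. The groupoid is then identified with the closed set $\{(h,x,y):hF(x)=F(y)\}$. This is a Polish groupoid, so in particular a Borel fiberwise Polish one.

If $G$ is an equivalence relation, the invariant analytic set $p(M)$ is contained in the free part of $Z$, which is invariant and coanalytic. Restrict the action to an invariant Borel set between the two. ∎

### 4.2 Gauge groupoids

From now on, give each nonempty fiber of $p$ the topology transported from $G_x$ by $\theta_m$, for any point $m=(h,x)$ of that fiber. By right invariance, this does not depend on $m$. The group $H$ acts by homeomorphisms between fibers. For $U\in\mathcal{BO}_\sigma(G)$ and any $S\subseteq M$, the set $U\cdot S$ is fiberwise open.

**Lemma 4.3.** *If $O_0\subseteq C\subseteq M$, with $O_0$ analytic and fiberwise open and $C$ coanalytic, then there is a Borel fiberwise open set between them.*

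*Proof.* The coanalytic sets
$$C_U=\{m=(h,x):1_x\in U,\ U\cdot m\subseteq C\}\qquad(U\in\mathcal U)$$
cover $O_0$. By Novikov separation [Kec95, 28.5], there are Borel sets $B_U\subseteq C_U$ that still cover $O_0$. Then $O_1=\bigcup_UU\cdot B_U$ is analytic and fiberwise open, and
$$O_0\subseteq\bigcup_UB_U\subseteq O_1\subseteq C.$$
Iterate this construction. The union of the resulting sets $O_n$ is fiberwise open, and is also the union of the intermediate Borel sets. ∎

**Lemma 4.4.** *The map $p:M\to Z$ is a Borel bundle of quasi-Polish spaces.*

*Proof.* Take $U,B,V,W$ as in (3.2), and a basic open $W'\subseteq H$ with $W'^{-1}W'\subseteq W$. Put $S=W'\times B$. If $m$ and $m'=a\cdot m$ both lie in $S$, then $a\in\alpha^{-1}(W)|B$, so $V\cdot m'\subseteq U\cdot m$. Hence
$$S\subseteq V\cdot S\subseteq\{m'':m''\in U\cdot m\text{ for all }m\in S\text{ with }m\sim m''\}.$$
The last set is coanalytic. By Lemma 4.3, there is a Borel fiberwise open $O\supseteq S$ such that $O\cap p^{-1}(p(m))\subseteq U\cdot m$ for every $m\in S$.

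For fixed $U$, the countably many sets $S$ cover $H\times\iota^{-1}(U)$. So the sets $O$ form a fiberwise basis. ∎

*Proof of Theorem 1.3.* Topologize $Z$ by (F3), and then $M$ by Lemma 4.4 and (F4). The action on $M$ is free, with Borel transversal $\{1\}\times X$. The map $[g\cdot m,m]\mapsto g$ is a Borel isomorphism from the gauge groupoid to $G$. It is a fiberwise homeomorphism by the definition of the topologies on the fibers of $p$.

If $G$ is fiberwise Polish, apply Lemma 2.1(c). The converse is clear.

Suppose $G$ is Borel-overt. Then $p(M)=H\cdot F(X)$ is Borel, since the saturated image of a Borel full functor on a Borel-overt groupoid is Borel [Ch25, §3.8]. So we may replace $Z$ by $p(M)$ before choosing the topologies. For open $O\subseteq M$, the set $p^{-1}(p(O))$ is the projection to $M$ of the Borel fiberwise open set $\{(g,m):g\cdot m\in O\}$. It is Borel by (F1) and overtness. Thus $p(O)$ and its complement are both analytic, and Lemma 2.1(b) makes $p$ open.

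Conversely, suppose $p$ is open. Identify the objects of the gauge groupoid with a Borel transversal. For basic open $O\subseteq M$, the basic set $\{[m',x]:m'\in O\}$ has Borel source projection $\{x:p(x)\in p(O)\}$. By (F1), every set in $\mathcal{BO}_\sigma(G)$ then has Borel source projection.

The choices can be combined, since refining the base preserves Polishness of $M$ and openness of $p$. ∎

### 4.3 Uniform continuity of differences

**Lemma 4.5.** *Suppose $G$ satisfies* (U), *and let $N$ be a Borel large set. Then $\iota(X)$ is covered by countably many $V\in\mathcal{BO}_\sigma(G)$ with $V^{-1}V\subseteq N$.*

*Proof.* For $U\in\mathcal U$, take $V_n,V_n'$ from (U). Apply (K) to each $V_n$, obtaining $V_{nm},K_{nm}$. The pairs
$$(K,V)=(K_{nm}^{-1},\ V_{nm}\cap V_n')$$
satisfy $KV^{-1}V\subseteq U$. Moreover, each $u\in U_x$ lies in $K$ for some pair with $1_x\in V$. To see this, apply (U) to the product $u1_x$, and then (K) to the product $1_xu^{-1}$.

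Fix a countable Borel cover of $G$ by sets $Q$ with $Q^{-1}Q\subseteq N$. Let $T_{Q,U,K,V}$ consist of the $x\in X$ such that $1_x\in V$, the set $Q$ is comeager in $U_x$, and $(K\cap Q)_x$ is nonmeager. These sets are in $\mathcal A$, and they cover $X$ by the Baire category theorem.

Suppose $x,x'\in T_{Q,U,K,V}$ and $a\in V_x^{-1}V_{x'}$. Then $(K\cap Q)_x\,a$ is a nonmeager subset of $U_{x'}$, so it meets $Q$. Hence $a\in Q^{-1}Q\subseteq N$.

Now apply Lemma 3.2 with $T=X$, $t=\mathrm{id}$ and every $A_n=G$. The configurations to be avoided are those with $1_{s_0}\notin V$ or $V_{s_0}^{-1}V_{s_1}\not\subseteq N$. Each resulting Borel set $S$ gives a set $V\cap\sigma^{-1}(S)$ as required. ∎

*Proof of Theorem 1.5.* (1)⇒(2). By (F1), it suffices to check (U) for $U=\sigma^{-1}(B)\cap O$, with $O$ open in the realization. The preimage of $O$ under multiplication is a countable union of open rectangles $O'\times_XO''$. Replace each $O''$ by $O''\cap\sigma^{-1}(B)$.

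(2)⇒(3). Start with the map $p$ constructed for Theorem 1.3. For $O\subseteq M$, write
$$\Delta(O)=\{h\in H:hO\cap O\ne\emptyset\}.$$
Fix an open identity neighborhood $W\subseteq H$. Cover $H$ by countably many open sets $W'$, each having an open identity neighborhood $W_0$ with $W'W_0W'^{-1}\subseteq W$. Each $\alpha^{-1}(W_0)$ is large, as witnessed by the preimages of small open sets. By Lemma 4.5, cover $\iota(X)$ by countably many $V\in\mathcal{BO}_\sigma(G)$ with $\alpha(V^{-1}V)\subseteq W_0$.

The sets $O_0=V\cdot(W'\times X)$ are analytic and fiberwise open, and they cover $M$. Two points $(h\alpha(g)^{-1},y)$ and $(h'\alpha(g')^{-1},y)$ of $O_0$ in the same $H$-orbit differ by
$$h'\alpha(g'^{-1}g)h^{-1}\in W'W_0W'^{-1}\subseteq W.$$
So $\Delta(O_0)\subseteq W$. By (E2) and then Lemma 4.3, enlarge each $O_0$ to a Borel fiberwise open set $O$ with $\Delta(O)\subseteq W$.

The countably many sets $W*O$ cover $M$ by the Baire category theorem, and $\Delta(W*O)\subseteq WWW^{-1}$. By Lemma 2.1(a), we can make all of them open, as $W$ ranges over a countable neighborhood basis at $1$.

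Now each $m\in M$ has open neighborhoods $O$ with $\Delta(O)$ arbitrarily small. If $m'\in O$ and $hm'\in h_0O$, then $h_0^{-1}h\in\Delta(O)$. So $(m',hm')\mapsto h$ is continuous at $(m,h_0m)$, and the action is principal.

(3)⇒(1). Give $X=M/H$ and $G=(M\times_ZM)/H$ the quotient topologies. Both quotient maps are open. By principality, each $H$-orbit in $M$ or in $M\times_ZM$ is homeomorphic to $H$, hence is $\mathbf\Pi^0_2$. So both quotients are quasi-Polish. Their open sets are Borel, as one sees by restricting to a transversal.

The source, target, identity and inverse maps are induced by continuous equivariant maps. The space of composable pairs is the open quotient of the space of all $((m_3,hm_2),(m_2,m_1))$ in $(M\times_ZM)^2$. There multiplication is given by
$$((m_3,hm_2),(m_2,m_1))\longmapsto[m_3,hm_1],$$
which is continuous by principality. Likewise, the continuous bijection $m'\mapsto[m',m]$ onto a source fiber has a continuous inverse, induced by $(m',hm)\mapsto h^{-1}m'$. So we have a realization.

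If $G$ is Borel-overt, we may begin with $p$ open, and it stays open when we refine the base. Then the projections $M\times_ZM\to M$ are open, and hence so is $\sigma$. Conversely, an open realization gives overtness by (F1). ∎

## 5 Counterexamples

Let $A$ be a countable discrete space. A **line in direction $n$** in $A^{\mathbb N}$ is a set obtained by fixing all coordinates except the $n$th. Every nonmeager Borel $B\subseteq A^{\mathbb N}$ contains a line in each sufficiently large direction. Indeed, $B$ is comeager in some cylinder, and if the cylinder does not constrain coordinate $n$, then a generic line in direction $n$ within it lies in $B$.

Let $X_A$ be the standard Borel space of all points and all lines of $A^{\mathbb N}$. Incidence generates a countable Borel equivalence relation $E_A$ on $X_A$. By the Feldman–Moore theorem, it is induced by a Borel action of a countable group $\Gamma$. We regard $(x,y)\in E_A$ as a morphism $x\to y$, and identify source fibers with classes.

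In the next two examples, we specify a neighborhood basis $(O_k(y))_{k\in\mathbb N}$ at each $y\in X_A$. Two points lie on at most one line, and two lines share at most one point, so the resulting topologies are Hausdorff. The sets $O_k(y)$ are compact and open. Thus each class is a countable, second-countable, locally compact space, and is therefore Polish. The Borel sets
$$\{(x,y):y\in O_k(\gamma x)\}\qquad(\gamma\in\Gamma,\ k\in\mathbb N)$$
form a fiberwise basis, with no empty fibers. So both examples are Borel-overt classwise Polish.

**Example 5.1.** Let $E=E_{\{0,1\}}$. Make every line isolated. For a point $x$, let $O_k(x)$ consist of $x$ and the lines through $x$ in directions $\ge k$.

We claim that no second-countable groupoid topology on $E$, consisting of Borel sets, induces these topologies on the fibers. Suppose there is one. For each $x\in2^{\mathbb N}$, there are basic open sets $U,V\subseteq E$ with $V^{-1}V\subseteq U$, and $k\in\mathbb N$, such that
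$$U_x\cap2^{\mathbb N}=\{x\},\qquad O_k(x)\subseteq V_x.$$
For fixed $U,V,k$, these conditions are Borel in $x$. So some one choice works on a nonmeager Borel set. This set contains a line $L=\{x,x'\}$ in a direction $\ge k$. Then $(x,L)$ and $(x',L)$ lie in $V$, so $(x,x')\in V^{-1}V\subseteq U$. This contradicts $U_x\cap2^{\mathbb N}=\{x\}$.

**Example 5.2.** Let $E'=E_{\mathbb N}$. Make every point isolated. For a line $L$ in direction $n$, let $O_k(L)$ consist of $L$ and its points whose $n$th coordinate is $\ge k$.

We first verify (U). Partition $X_{\mathbb N}$ into the set of points and, for each $n$, the set of lines in direction $n$. As $y$ ranges over any one piece $Y$, the sets $O_0(y)$ are pairwise disjoint. Given $U\in\mathcal{BO}_\sigma(E')$, a piece $Y$, and $\gamma,\delta\in\Gamma$, put
$$\begin{aligned}
V&=\{(z,y):\delta z\in Y,\ y\in O_0(\delta z)\},\\
V'&=\{(x,y):\gamma x\in Y,\ y\in O_0(\gamma x),\ (x,\delta^{-1}\gamma x)\in U\}.
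\end{aligned}$$
These sets are Borel and fiberwise open. If $(z,y)\in V$ and $(x,y)\in V'$, then $\delta z=\gamma x$, so $(x,z)\in U$. Conversely, given $(x,z)\in U$ and $y$ in the same class, choose $Y,\gamma,\delta$ with $\gamma x=y=\delta z\in Y$. Then $(z,y)\in V$ and $(x,y)\in V'$. This proves (U), so $E'$ has an open realization.

Next, we claim that no *regular* second-countable groupoid topology on $E'$, consisting of Borel sets, induces the given topologies. Suppose there is one. Each $x\in\mathbb N^{\mathbb N}$ has basic open sets $U,V\subseteq E'$ with
$$1_x\in V,\qquad\overline V\subseteq U,\qquad U_x=\{x\}.$$
Some one pair works on a nonmeager Borel set, hence for all points $x_0,x_1,\dots$ of some line $L$. Since $(L,x_i)\to1_L$, continuity gives
$$(x_i,x_j)=(L,x_j)(L,x_i)^{-1}\longrightarrow1_L\qquad(i,j\to\infty).$$
Taking $i=j$ shows that $1_L\in\overline V\subseteq U$. So $(x_i,x_j)\in U$ for all large $i\ne j$, contradicting $U_{x_i}=\{x_i\}$.

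*Proof of Theorem 1.6.* Parts (1) and (2) follow from the two examples and Theorem 1.5.

Suppose $f$ is a Borel homomorphism from $E$ or $E'$ to a free action $H\curvearrowright Y$ that embeds each class topologically. By (F3), we may assume that $Y$ is a Polish $H$-space. Send $(x,x')$ to $(h,f(x))$, where $hf(x)=f(x')$. This is a Borel functor to $H\ltimes Y$. Pulling back the topology of $H\times Y$ gives a regular second-countable groupoid topology that consists of Borel sets and induces the given classwise topology. We have shown that neither example has one. ∎

Finally, the gauge construction answers the questions in [Ch25, §3.3] of whether hom-sets are always $\mathbf\Pi^0_2$, and whether the componentwise topology on objects is always $T_0$. The latter is the quotient topology induced on each component by $\tau:G_x\to X$.

**Example 5.3.** Let $M\subseteq\mathbb N^{\mathbb N}$ be the $G_\delta$ set of injections that omit at most one value. The group $S_\infty$ acts on $M$ continuously and freely by postcomposition. There are exactly two orbits, consisting of the bijections and the non-bijections, and both are dense.

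The gauge groupoid of the map from $M$ to a point is therefore a Borel-overt fiberwise Polish groupoid with two objects. Each source fiber is a copy of $M$, in which the two hom-sets are the two orbits. Being disjoint and dense, they cannot both be $G_\delta$. The componentwise topology on the two objects is indiscrete. So both questions have negative answers.
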